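# Exact Renormalisation Group Aided Reduction of Thermal Φ⁴ Theory Through Its Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** All non-static modes of the finite temperature lattice $\Phi^4$ theory are integrated out without any truncation. If one exact renormalisation group step is made first, the resulting three-dimensional action is exponentially local in every static background, in a range of masses proved to contain the phase transition. The bounds are independent of the spatial cut-off. For $N$ time slices they hold whenever $\lambda(3+\ln N)\le3$. Without that step the non-static modes condense in the zero background as the spatial cut-off is removed. For the direct integration of $A_0$ in the SU(2) Higgs model, the corresponding limiting cut-off is located within two per cent.

## 1 Introduction

At high temperature the non-static Matsubara modes have masses of order $T$. One therefore expects to trade them for a short-ranged interaction of the static modes. Patkós, Petreczky and Polonyi [1] proposed to carry out the last part of this elimination by a continuous renormalisation group (RG) flow. They treated the $n=\pm1$ modes of $\Phi^4$ theory and the $A_0$ field of the SU(2) Higgs model, keeping a polynomial local potential.

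Two questions were left open. The method requires the heavy fields to be still massive at the transition ($T_c>T_\Phi$ in their notation), and only a plausibility argument was given for this. Also, the reduced couplings contain cut-off dependent terms which do not cancel, so the method was confined to a window of cut-offs.

Later work went further in perturbation theory. Non-local terms were found at two loops [2], and explicit integration was largely replaced by the matching of Green functions [3]. Matching now reaches three loops and operators of dimension six [4]. Closest to our aim are the block spin actions of Kerres, Mack and Palma [5], which are exponentially local order by order.

Beyond perturbation theory locality is a real issue. Constructive RG methods use an effective action for small fields and treat large fields separately [6]. A renormalised Hamiltonian can fail to exist when the eliminated variables order in a special background [7]. Existence near a critical point has been obtained for particular transformations under a mixing hypothesis [8]. We know of no earlier proof that a thermal reduction is local in all backgrounds at the transition.

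Here both questions of [1] are answered for the scalar theory. Our main tool is the Ding–Song–Sun inequality [9], which Bauerschmidt and Dagallier [10] combined with the Polchinski flow. Their Hessian bound cannot be positive at the transition. The new ingredient is a stronger bound in the non-static directions, together with a cut-off independent location of the transition.

Section 2 defines the reduction. Section 3 introduces the model and states the results. Section 4 carries out the integration, compares it with the direct one, and treats $A_0$. Section 5 discusses the outcome. Two longer estimates are placed in the Appendices.

## 2 The strategy of an exact reduction

Let $P$ be the average over Euclidean time and $Q=1-P$. The *direct* reduction fixes $P\phi$ and integrates over $Q\phi$. It has a defect. The bare mass contains the linearly divergent counterterm of the static tadpole. Once $P\phi$ is fixed this tadpole is missing, and its counterterm drives the heavy masses negative.

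The remedy is to let the short-distance static fluctuations act first. Add to $\phi$ an independent white noise of covariance $M^{-2}$ and call the sum $\psi$. Its action is given, up to a constant, by

$$e^{-S_M[\psi]}=\int D\phi\;e^{-S[\phi]-\frac12M^2\|\psi-\phi\|^2}.\tag{1}$$

With $t=M^{-2}$, this solves an exact flow equation of Wilson–Polchinski type [11],

$$\partial_tS_M=\frac12\int_x\Big[\frac{\delta^2S_M}{\delta\psi(x)^2}-\Big(\frac{\delta S_M}{\delta\psi(x)}\Big)^2\Big],\qquad S_M|_{t=0}=S .$$

We stop the flow at $M\sim T$ and then integrate over all of $Q\psi$. For the static field $\Psi=P\psi$ this gives

$$e^{-S_3[\Psi]}=\int D(Q\psi)\,e^{-S_M[\psi]}\;\propto\int D\phi\;e^{-S[\phi]-\frac12M^2\|\Psi-P\phi\|^2}.\tag{2}$$

Gaussian constraints of this kind also appear in [5]. No static information is lost, since for any static source $j$

$$\langle e^{(j,\Psi)}\rangle_{S_3}=e^{\|j\|^2/2M^2}\langle e^{(j,\phi)}\rangle_S .\tag{3}$$

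Thus all connected static correlators are reproduced exactly, apart from one known contact term. What has to be shown is that $S_3$ is local.

## 3 The finite temperature model and its heavy and light scales

The lattice is periodic. It has $N$ time slices with spacing $a_t=1/NT$, and $L^3$ spatial sites with spacing $a\le a_t$. Both $N$ and $L$ are even. Put

$$v=a^3a_t,\quad \mathcal V=(La)^3/T,\quad \int_x=v\sum_x,\quad \int_p=\mathcal V^{-1}\sum_p,\quad (f,g)=\int_xfg .$$

For $\lambda>0$ and real $\mu$ the action is

$$S[\phi]=\int_x\Big[\frac12\phi(-\Delta)\phi+\frac\mu2\phi^2+\frac\lambda{24}\phi^4\Big].$$

The eigenvalues of $-\Delta$ are $\varepsilon=\hat p^2+\hat\omega_n^2$, where $\hat p^2=4a^{-2}\sum_i\sin^2(p_ia/2)$ and $\hat\omega_n=2NT\sin(\pi|n|/N)$. Taking $a\to0$ at fixed $N$ gives the situation studied in [1]: finitely many three-dimensional fields with a large cut-off.

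The heavy scale is $\omega=\hat\omega_1\in[4T,2\pi T]$. We set

$$\kappa=\omega/2,\qquad M^2=\omega^2/3=4\kappa^2/3 .$$

Note that $\kappa a\le1$.

Let $G(x)=\langle\phi_0\phi_x\rangle$ and $\chi=\int_xG$. As $\mu$ increases, $\chi$ decreases continuously from $\infty$ to $0$. Define $\mu_1$, for each $L$, by $\chi(\mu_1)=\kappa^{-2}$, and mark quantities at $\mu_1$ with an index 1. The renormalised mass parameter is

$$r=\mu-\mu_1+\kappa^2 .$$

Lowering $r$ plays the role of lowering the temperature. Limits $L\to\infty$ are taken at fixed $r$.

We use the following known results. In (F3), $u_4$ is the connected four-point function.

- **(F1)** $G\ge0$, and $G$ decreases when the mass, which may depend on position, is increased (Griffiths inequalities; see [12]).
- **(F2)** $\hat G(p)\le1/\varepsilon$ for $p\ne0$ [13]. The same theorem applies to vector spins with nearest-neighbour coupling and an arbitrary single-site weight.
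- **(F3)** $0\ge u_4(x_1,\dots,x_4)\ge-\lambda\int_z\prod_iG(x_i-z)$ [12, 14].
- **(F4)** In an arbitrary external field $h(x)$, of either sign, $0\le\langle\phi_x;\phi_y\rangle_h\le G(x-y)$ ([9]; for $\Phi^4$ see [10, 15]).

Two one-loop integrals control the estimates. At $L=\infty$ they are

$$B=\int_p\frac1{\varepsilon(\varepsilon+\kappa^2)},\qquad J=\int_p\frac{\frac12+\ln_+(\varepsilon/\kappa^2)}{\max(\kappa^2,\varepsilon)^2}.$$

Appendix A shows that, for all $a$,

$$B\le\frac{3+\ln N}{12},\qquad J\le c(1+\ln N)^2 .\tag{4}$$

Here and below $c$ denotes a numerical constant.

**Theorem 1 (locality).** *Let $r\ge-\omega^2/12$.*

*(a) For every $\lambda>0$, every $\psi$ and every $f$ with $Pf=0$,*

$$(f,S_M''[\psi]f)\ge\tfrac16M^2\|f\|^2 .$$

*(b) Let $\lambda B\le1/4$, let $L$ be large, and put $\gamma=\frac{\omega}{10}e^{-3\lambda J/4}$. Suppose the supports of $f$ and $g$, projected on a spatial axis, are a distance $d\ge0$ apart. Then for every $\Psi$*

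$$\big|\mathrm{Cov}\big((f,\phi),(g,\phi)\,\big|\,\Psi\big)\big|\le50M^{-2}e^{-\gamma d}\|f\|\|g\|.\tag{5}$$

*If $f$ and $g$ are static, then*

$$\big|(f,S_3''[\Psi]g)-M^2(f,g)\big|\le50M^2e^{-\gamma d}\|f\|\|g\|.\tag{6}$$

**Theorem 2 (position of the transition).** *For $r>0$ one has $\chi\le1/\min(r,\kappa^2)$. For $r<0$ the order parameter $\rho=\langle(\mathcal V^{-1}\int_x\phi)^2\rangle$ obeys*

$$\liminf_{L\to\infty}\rho\ge\frac{6\kappa^2}\lambda\Big[1-\frac29\lambda B-\frac{\kappa^2}{\kappa^2-r}\,e^{16\lambda B/27}\Big].\tag{7}$$

*In particular, if $\lambda B\le1/4$ there is long-range order for all $r\le-\omega^2/16$.*

**Theorem 3 (direct reduction).** *Condition on $P\phi=0$, and let $\bar\eta(\tau)$ be the spatial average of $\phi$ at time $\tau$. For all $\lambda>0$ and all $r$,*

$$\liminf_{L\to\infty}\langle\bar\eta(\tau)^2\rangle\ge\frac{WT}a-\frac{2(\omega^2+r)}\lambda-c(1+\lambda)N^2T^2\Big(1+\ln\frac1{\kappa a}\Big)^2,\tag{8}$$

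*where $W=a\int\frac{d^3p}{(2\pi)^3}\,\hat p^{-2}=0.2527\ldots$*

## 4 Non-perturbative integration of the heavy fields (no truncation)

### 4.1 Convexity and locality after the RG step

At fixed $\psi$, the field $\phi$ in (1) is a ferromagnet with mass $\mu+M^2$ in the external field $M^2\psi$. Call its covariance $C$. Differentiating (1) twice gives

$$H:=S_M''=M^2-M^4C .$$

The condition $r\ge-\omega^2/12$ means $\mu+M^2\ge\mu_1$. By (F4) and (F1),

$$0\le C(x,y)\le G_1(x-y)\quad\text{for all }\psi .$$

The resulting bound $\|C\|\le\kappa^{-2}$, of the kind used in [10], is too weak because $M^2>\kappa^2$. To improve it, write $f=f_+-f_-$ with $f_\pm\ge0$ of disjoint supports. The cross terms in $(f,Cf)$ are non-positive, so

$$(f,Cf)\le(f_+,G_1f_+)+(f_-,G_1f_-)=\tfrac12\big[(f,G_1f)+(|f|,G_1|f|)\big].\tag{9}$$

If $Pf=0$, then (F2) gives $(f,G_1f)\le\omega^{-2}\|f\|^2$. Therefore

$$(f,Cf)\le\tfrac12(\omega^{-2}+\kappa^{-2})\|f\|^2=\tfrac58\kappa^{-2}\|f\|^2 .\tag{10}$$

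Since $\frac43\cdot\frac58=\frac56$, this proves Theorem 1(a).

For part (b) we combine the Helffer–Sjöstrand formula [16] with exponential weights, as in [17].

**Lemma.** *Let a smooth, uniformly convex action on a finite-dimensional space have a polynomially bounded Hessian $H$. Let $R$ be a constant, symmetric, invertible matrix with $(f,RHR^{-1}f)\ge m\|f\|^2$ everywhere, where $m>0$. Then*

$$|\mathrm{Cov}(F_1,F_2)|\le m^{-1}\langle\|R^{-1}\nabla F_1\|^2\rangle^{1/2}\langle\|R\nabla F_2\|^2\rangle^{1/2}.$$

*Proof.* By [16], $\mathrm{Cov}(F_1,F_2)=\langle(\nabla F_1,Y)\rangle$, where $(\mathcal L+H)Y=\nabla F_2$. The Langevin operator $\mathcal L\ge0$ acts on each component alike, so it commutes with $R$. Pairing the equation with $R^2Y$ gives $m\langle\|RY\|^2\rangle\le\langle(RY,R\nabla F_2)\rangle$. The Schwarz inequality completes the proof. ∎

Take the axis to be $x_1$. Appendix A proves that, under the hypotheses of (b),

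$$D:=\int_xG_1(x)(\cosh\gamma|x_1|-1)\le\tfrac1{16}\kappa^{-2},\tag{11}$$

where $|x_1|$ is the periodic distance. Let $u(x)$ be the distance of $x_1$ from the projected support of $g$, and put $R=e^{\gamma u}$. This commutes with $Q$.

Write $\delta u=u(x)-u(y)$. The operator $RCR^{-1}-C$ has two parts:

- a symmetric part with kernel $C(\cosh\gamma\delta u-1)$, of norm at most $D$;
- an antisymmetric part with kernel $C\sinh\gamma\delta u$, of norm at most $\int_xG_1\sinh\gamma|x_1|\le[D(2\kappa^{-2}+D)]^{1/2}\le\frac{\sqrt{33}}{16}\kappa^{-2}$.

Both norms are estimated by row sums. Together with (10) they give

$$M^2\|R^{\pm1}CR^{\mp1}\|\le2,\qquad (f,RHR^{-1}f)\ge\tfrac1{12}M^2\|f\|^2\quad(Pf=0).\tag{12}$$

Let $m_f(\psi)$ be the mean of $(f,\phi)$ at fixed $\psi$. Its gradient in the non-static directions is $M^2QCf$. The covariance at fixed $\Psi$ splits as

$$\mathrm{Cov}\big((f,\phi),(g,\phi)|\Psi\big)=\langle(f,Cg)|\Psi\rangle+\mathrm{Cov}(m_f,m_g|\Psi).$$

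We have $Rg=g$ and $\|R^{-1}f\|\le e^{-\gamma d}\|f\|$. In units of $M^{-2}e^{-\gamma d}\|f\|\|g\|$, the first term is at most $2$ by (12). The second is at most $12\cdot2\cdot2$ by the Lemma, applied to the integral over $Q\psi$. This proves (5).

Finally, the last form of (2) gives $(f,S_3''g)=M^2(f,g)-M^4\,\mathrm{Cov}((f,\phi),(g,\phi)|\Psi)$ for static $f,g$. This proves (6). ∎

Integrating (6) along a straight line in field space shows that a change of $\Psi$ at distance $d$ alters the local force only by an amount proportional to $e^{-\gamma d}$. No restriction on the size of the fields is involved.

### 4.2 Justification of the mass range

Theorem 1 is useful only if its range contains the transition. This is the content of Theorem 2, which is proved in Appendix B. For $\lambda B\le1/4$ and $r\le-\kappa^2/4$, the bracket in (7) is at least $\frac{17}{18}-\frac45e^{4/27}>0.016$. The critical value of $r$ therefore satisfies

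$$-\frac{\omega^2}{12}<-\frac{\omega^2}{16}\le r_c\le0 .\tag{13}$$

This is a precise form of $T_\Phi<T_c$. The reduction holds in the whole symmetric phase, at the transition, and in a strip of the broken phase of width at least $\omega^2/48$.

By (4), the condition $\lambda(3+\ln N)\le3$ is sufficient for every $a$. The actual condition is milder. For $N=4$ and $a\to0$, formula (A4) gives $B\to0.046$, so $\lambda=5$ is allowed.

### 4.3 Comparison with the direct integration

We now prove Theorem 3. Write $\eta$ for the field conditioned on $P\phi=0$.

*Lower bound on the fluctuations.* For $f=\cos2\pi T\tau$, integration by parts gives $\langle\partial_f^2S\rangle=\langle(\partial_fS)^2\rangle\ge0$. By translation invariance,

$$\omega^2+\mu+\tfrac\lambda2\langle\eta^2\rangle\ge0 .\tag{14}$$

*Upper bound on their uncondensed part.* The values of $\eta$ at one spatial site form an $(N-1)$-component spin with nearest-neighbour spatial coupling. Hence (F2) bounds each of its modes by $1/\hat p^2$, and as $L\to\infty$

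$$\langle\eta^2\rangle\le\langle\bar\eta^2\rangle+(N-1)WT/a+o(1).\tag{15}$$

*The bare mass.* Return to the unconditioned theory at $\mu_1$. Put $m_*^2=\mu_1+\lambda G_1(0)/2$ and $\Sigma=\int_xG_1^3$. The Schwinger–Dyson equation reads $\mu_1\chi_1+\frac\lambda6\int_x\langle\phi_0^3\phi_x\rangle=1$. With (F3) it gives

$$m_*^2\le\sigma^2:=\kappa^2+\lambda^2\Sigma/6 .\tag{16}$$

Next apply the Schwarz inequality to $\langle(f,\phi)\partial_fS\rangle=\|f\|^2$, using $\langle(\partial_fS)^2\rangle=(f,(-\Delta+m_*^2)f)$. This gives

$$\hat G_1(p)\ge\frac1{\varepsilon+m_*^2}\ge\frac1{\varepsilon+\sigma^2}.\tag{17}$$

The Hausdorff–Young inequality and $\hat G_1\le1/\max(\kappa^2,\hat p^2)$ give, for large $L$,

$$\Sigma\le\Big(\int_p\hat G_1^{3/2}\Big)^2\le cN^2T^2\Big(1+\ln\frac1{\kappa a}\Big)^2 .\tag{18}$$

Since $\hat p^2\ge4p^2/\pi^2$, we have $\int\frac{d^3p}{(2\pi)^3}\big[\hat p^{-2}-(\hat p^2+m^2)^{-1}\big]\le\pi^2m/32\le m/3$. Summing (17) over momenta therefore yields

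$$G_1(0)\ge NWT/a-\tfrac13NT(2NT+\sigma)-o(1).\tag{19}$$

From (14) and (16),

$$\langle\eta^2\rangle\ge G_1(0)-2(\omega^2+r)/\lambda-\lambda\Sigma/3 .$$

Combining this with (15), (18) and (19) proves (8). ∎

At fixed $N$, $\lambda$ and $r$, the non-static modes thus have long-range order for all sufficiently small $a$. In the limit $\lambda\to0$, at fixed $N$ and $r>-\omega^2$, this happens once $1/a$ exceeds $(1+o(1))\Lambda_*$, where

$$\Lambda_*=\frac{2(\omega^2+r)}{\lambda WT}.$$

The order $T/\lambda$ is correct. Indeed, (17) at $p=0$ and (F2) give $\mu\ge r-\lambda NWT/2a-o(1)$. For $1/a<\Lambda_*/N$ the non-static action is therefore strictly convex in every background.

After the RG step no condensate can form at any $a$. The measure at fixed $\Psi$ is invariant under time translations, so $Q\phi$ has mean zero. By (5), its spatial average has variance $O(1/\mathcal V)$.

### 4.4 The $A_0$-integration in the SU(2) Higgs model

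On a three-dimensional lattice the terms containing the triplet $A=A_0$ are

$$S_A=a^3\sum_x\Big[\frac12\sum_i|\nabla^U_iA|^2+\frac12(\nu+2h\,\phi^\dagger\phi)A^2+\frac{\lambda_A}4(A^2)^2\Big].$$

Here $h\ge0$, $\lambda_A>0$, and $\nabla^U_i$ is the covariant difference in the adjoint representation.

**Proposition 4.** *(i) Let $\nu>0$, and define $\gamma_A$ by $2(\cosh\gamma_Aa-1)=\nu a^2/2$. In every gauge and Higgs background, two functions of $A$ supported a distance $d$ apart along an axis satisfy*

$$|\mathrm{Cov}(F_1,F_2)|\le\frac2\nu\,e^{-\gamma_Ad}\langle\|\nabla F_1\|^2\rangle^{1/2}\langle\|\nabla F_2\|^2\rangle^{1/2}.$$

*(ii) In the background $U=1$, $\phi=0$, the spatial average of $A$ satisfies*

$$\liminf_{L\to\infty}\langle\bar A^2\rangle\ge-\frac3{5\lambda_A}\Big(\nu+\frac{5\lambda_AW}a\Big).$$

*Proof.* (i) The Hessian is $(\nabla^U)^\dagger\nabla^U+\nu$ plus a non-negative on-site matrix. The hopping matrices are orthogonal. Conjugation with $e^{\gamma_Au}$ therefore changes the symmetric part by an operator of norm at most $2(\cosh\gamma_Aa-1)/a^2=\nu/2$. Now apply the Lemma.

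(ii) The argument for (14), with a constant shift of one component, gives $\nu+\frac53\lambda_A\langle A^2\rangle\ge0$. By (F2), $\langle A^2\rangle\le\langle\bar A^2\rangle+3W/a+o(1)$. ∎

Mixed second derivatives of the induced action, with respect to distant links or Higgs densities, are covariances of local quadratic functions of $A$. The Lemma with $R=1$ bounds $\langle A^2\rangle$ by $3/\nu a^3$. In case (i) these derivatives therefore decay exponentially, uniformly in the background.

With the one-loop lattice counterterm [18] and $h=g_3^2/4$, the bare mass is $\nu=m_D^2-5(g_3^2+\lambda_A)W/a$. Then

$$\frac1a<\frac{m_D^2}{5W(g_3^2+\lambda_A)}\ \Rightarrow\ \text{locality},\qquad \frac1a>\frac{m_D^2}{5Wg_3^2}\ \Rightarrow\ \text{condensation}.$$

The leading couplings of [1] are $m_D^2=5g^2T^2/6$, $g_3^2=g^2T$ and $\lambda_A=17g^4T/48\pi^2$. At $g=2/3$ the two thresholds differ by 1.6%, and the upper one is $1/a=T/6W\approx0.66\,T$.

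## 5 Discussion and conclusions

In [1] the RG served to improve the accuracy of a reduction. In the scalar theory it turns out to decide whether the heavy modes are massive at all. At fixed $N$, the direct integration meets a condensate at spatial cut-offs of order $T/\lambda$. This gives a non-perturbative meaning to a window of the type proposed in [1]. One exact step to the scale $M=\omega/\sqrt3$ removes the restriction.

The resulting action contains all operators, including derivative terms. It reproduces the static correlators by (3), and the bound (6) does not depend on $a$. There is consequently no mismatch of divergences between the derivation of the reduced theory and its solution.

The results have the following limits.

- The limit $N\to\infty$ at fixed $\lambda$ is not covered. Theorems 1 and 2 reach $N\sim e^{c/\lambda}$. Our lower bound on the decay rate stays of order $T$ only up to $N\sim e^{c/\sqrt\lambda}$, although the rate is positive throughout.
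- Theorem 3 is informative for $a\ll a_t$, and it concerns the zero background. That background is atypical, but it is the one at which the heavy mass is defined in [1]. Perturbative matching [3, 4] never fixes the static field and is unaffected.
- For the gauge model we have located the failure of the direct integration but have not removed it. Our argument would need a substitute for (F4).
- No new perturbative matching coefficient is claimed.

## Appendix A

*Estimates on the two-point function*

**1. An infrared bound with a mass.** We show that, for all $p$,

$$1/\hat G_1(p)\ge\kappa^2+\tfrac34\varepsilon .\tag{A1}$$

For $n\ne0$ this follows from (F2), because $\varepsilon\ge4\kappa^2$.

For $n=0$, use the transfer matrix in the direction $x_1$, whose eigenvalues $t_i$ are positive. At fixed transverse momentum, the correlator at separation $j$ is a positive combination of the functions

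$$t_i^{L-j}t_k^j+t_k^{L-j}t_i^j\propto\cosh E(j-L/2),\qquad E=|\ln(t_i/t_k)| .$$

Put $s=4\sin^2(p_1a/2)$. For $E>0$, the Fourier transform of such a term is a positive multiple of $1/(s+4\sinh^2\frac E2)$. Terms with $E=0$ contribute only at $s=0$, and positively.

For positive $c_k$ and $m_k$, the function

$$\Big(\sum_k\frac{c_k}{s+m_k}\Big)^{-1}=\inf_{\sum_kz_k=1}\sum_k\frac{z_k^2(s+m_k)}{c_k}$$

is concave in $s$. Hence $1/\hat G_1$ lies above its linear interpolation between $s=0$ and $s=4$. Apply this in all three directions. Use (F2) at the non-zero corners of the Brillouin zone and $1/\hat G_1(0)=\kappa^2$ at the origin. The result is

$$1/\hat G_1\ge\hat p^2+\kappa^2\prod_i(1-s_i/4)\ge\kappa^2+(1-\kappa^2a^2/4)\,\hat p^2 .$$

Since $\kappa a\le1$, (A1) follows.

**2. Proof of (11).** Define $D$ as in (11) for every $\mu\ge\mu_1$. We have

$$-\partial_\mu G(x)=G*G(x)+\tfrac12\int_yu_4(0,x,y,y).$$

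Because $G$ is even in $x_1$, the addition formula for $\cosh$ gives $\int_x(G*G)\cosh\gamma|x_1|\le(\chi+D)^2$. So (F3) implies

$$-\partial_\mu D\le D(2\chi+D),\qquad-\partial_\mu\chi\ge\chi^2(1-b),\qquad b:=\frac\lambda2\int_xG^2 .\tag{A2}$$

By (F1) and (F2),

$$b\le\frac\lambda2\int_p\max(\chi^{-1},\varepsilon)^{-2}.\tag{A3}$$

Since $\max(\kappa^2,\varepsilon)^2\ge\varepsilon(\varepsilon+\kappa^2)/2$, it follows that $b\le\lambda B+o(1)\le1/3$ for large $L$.

Put $\theta=D/\chi$ and $\zeta=\theta/(1+\theta)$. From (A2),

$$\frac{d\ln\theta}{d\ln\chi}\le\frac{1+\theta+b}{1-b},\qquad\text{hence}\qquad\frac{d\ln\zeta}{d\ln\chi}\le\frac{1+b}{1-b}\le1+3b .$$

As $\mu\to\infty$, the hopping expansion gives $\chi\sim1/\mu$ and $D\sim\hat\gamma^2/\mu^2$, with $\hat\gamma^2=2(\cosh\gamma a-1)/a^2$. Thus $\zeta/\chi\to\hat\gamma^2$.

Integrating (A3) gives $\int_0^{\chi_1}b\,d\chi/\chi\le\lambda J/2+o(1)$. Therefore

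$$\zeta(\mu_1)\le\hat\gamma^2\kappa^{-2}e^{3\lambda J/2+o(1)} .$$

For $\gamma=\frac\kappa5e^{-3\lambda J/4}$ we have $\hat\gamma^2\le1.004\,\gamma^2$. So $\zeta(\mu_1)<1/17$ for large $L$, that is, $\theta<1/16$. This is (11).

**3. Proof of (4).** Both integrands decrease with $\varepsilon$. Use $\hat p^2\ge4p^2/\pi^2$ and extend the integration to $\mathbb R^3$. This gives

$$B\le\Big(\frac\pi2\Big)^3B_0,\qquad B_0=\sum_n\frac T{4\pi\big(\hat\omega_n+\sqrt{\hat\omega_n^2+\kappa^2}\big)}=\lim_{a\to0}B .\tag{A4}$$

With $\kappa\ge2T$ and $\hat\omega_n\ge4T|n|$ for $|n|\le N/2$, we get $B_0\le[3+\ln(N/2)]/16\pi$. This proves the bound on $B$.

In the same way, the $n$-th term of $J$ is at most $c[1+\ln(1+|n|)]/(1+|n|)$. Summing over $n$ proves the bound on $J$.

## Appendix B

*Location of the transition*

**1. Random walks.** Let $X_t$ be the continuous-time walk with generator $\Delta$, and let $\delta_{xy}=v^{-1}\mathbf 1_{x=y}$. The local time $\ell_t(x)=\int_0^t\delta_{X_sx}\,ds$ satisfies $\int_x\ell_t=t$. For a position-dependent mass $\nu(x)$ with partition function $Z_\nu$, the representation of [19] reads

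$$G_\nu(x,y)=\int_0^\infty dt\,E_x\big[w_\nu(\ell_t)\,\delta_{X_ty}\big],$$

$$w_\nu(\ell)=e^{-(\nu,\ell)-\frac\lambda6(\ell,\ell)}\,Y_\nu(\ell),\qquad Y_\nu(\ell)=Z_{\nu+\lambda\ell/3}/Z_\nu .$$

Directly from the definitions,

$$\ln Y_\nu(\ell)=-\frac\lambda6\int_0^1ds\int_x\ell(x)\,G_{\nu+s\lambda\ell/3}(x,x),\tag{B1}$$

$$w_\nu(\ell+\ell')=w_\nu(\ell)\,w_{\nu+\lambda\ell/3}(\ell').\tag{B2}$$

By (B1) and (F1), $Y_\nu$ increases with $\nu$. Hence

$$w_\nu(\ell+\ell')\ge w_\nu(\ell)\,w_\nu(\ell')\,e^{-\frac\lambda3(\ell,\ell')}.\tag{B3}$$

Cut a walk at time $s$ and sum over its second part. By (B2), this gives a two-point function with increased mass, which (F1) bounds by $G_\nu$. Thus

$$\int_0^\infty dt\,E_x\big[w_\nu(\ell_t)\,\ell_t(z)\,\delta_{X_ty}\big]\le G_\nu(x,z)\,G_\nu(z,y).\tag{B4}$$

For a constant $\alpha>0$ we also have the operator product bound, valid for the kernels pointwise,

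$$G_{\nu-\alpha}\le G_\nu+\alpha\,G_\nu G_{\nu-\alpha}.\tag{B5}$$

To see this, write the factor $e^{\alpha t}$ in $w_{\nu-\alpha}$ as $1+\alpha\int_0^te^{\alpha(t-s)}ds$. In the first term use $Y_{\nu-\alpha}\le Y_\nu$. In the second, cut the walk at $s$ and use the same inequality on its first part.

This is an inequality of Simon–Lieb type. Related convolution and differential inequalities are used in high dimensions in [20].

**2. The symmetric side.** For $r<\kappa^2$ put $\alpha=\kappa^2-r$, so that $\mu=\mu_1-\alpha$. Summing (B5) over the endpoint gives $1/\chi\ge\kappa^2-\alpha=r$. For $r\ge\kappa^2$, (F1) gives $\chi\le\kappa^{-2}$. This proves the first statement of Theorem 2.

**3. The ordered side.** Let $K=\int_xG_1G$, where $G$ is taken at $\mu=\mu_1-\alpha$. Let $B_L$ be the finite-volume version of $B$ with $p=0$ omitted, so that $B_L\to B$. Note that $\rho=\chi/\mathcal V$. By (A1) and (F2),

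$$\rho/\kappa^2\le K\le\rho/\kappa^2+\tfrac43B_L .\tag{B6}$$

Apply (B5) with $\nu=\mu_1+s\lambda\ell/3$, and then (F1). This gives $G_{\nu-\alpha}(x,x)-G_\nu(x,x)\le\alpha K$. Inserting this in (B1), we find

$$w_\mu(\ell_t)\ge e^{\alpha't}\,w_{\mu_1}(\ell_t),\qquad\alpha'=\alpha(1-\lambda K/6).$$

Suppose $\alpha'>0$ and expand $e^{\alpha't}$. The term of order $k-1$ cuts the walk into $k$ consecutive pieces, with local times $\ell^1,\dots,\ell^k$. Each piece has total weight $\chi_1$. By (B3) and Jensen's inequality, for every $k\ge1$,

$$\chi\ge\alpha'^{\,k-1}\chi_1^k\exp\Big[-\frac\lambda3\sum_{i<j}\mathbb E\,(\ell^i,\ell^j)\Big].\tag{B7}$$

Under $\mathbb E$ the pieces are independent, have the normalised weight $w_{\mu_1}/\chi_1$, and are joined end to end.

The displacement of a piece has density $G_1/\chi_1$. By (B4), its mean local time is at most $G_1$, measured from either endpoint. Therefore

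$$\mathbb E\,(\ell^i,\ell^j)\le\int_p\hat G_1^2\,(\kappa^2\hat G_1)^{j-i-1}.$$

For $p\ne0$, sum the geometric series and use (A1):

$$\frac{\hat G_1^2}{1-\kappa^2\hat G_1}=\frac{\hat G_1}{1/\hat G_1-\kappa^2}\le\frac{16}9\,\frac1{\varepsilon(\varepsilon+\kappa^2)} .$$

The mode $p=0$ contributes at most $k^2\chi_1^2/2\mathcal V$ to the sum over pairs. Hence (B7) becomes

$$\chi\ge\alpha^{-1}q^k\exp\Big(-\frac{\lambda k^2\chi_1^2}{6\mathcal V}\Big),\qquad q=\frac{\alpha'}{\kappa^2}\,e^{-16\lambda B_L/27}.$$

Suppose $q$ stayed above a constant larger than 1 along a sequence $L\to\infty$. Choosing $k$ to be a small multiple of $\mathcal V$ would then make $\chi$ exponentially large in $\mathcal V$. But $\alpha'>0$ implies $K<6/\lambda$, and (B6) then gives $\chi<6\kappa^2\mathcal V/\lambda$. This is a contradiction.

Thus $\limsup q\le1$, which is trivially true also when $\alpha'\le0$. Equivalently,

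$$\liminf_{L\to\infty}\frac{\lambda K}6\ge1-\frac{\kappa^2}\alpha\,e^{16\lambda B/27}.$$

The upper bound in (B6) now gives (7). ∎

## References

[1] A. Patkós, P. Petreczky and J. Polonyi, *Renormalisation group aided finite temperature reduction of quantum field theories*, arXiv preprint (May 1995).

[2] A. Jakovác, hep-ph/9502313.

[3] E. Braaten and A. Nieto, Phys. Rev. D51 (1995) 6990; K. Kajantie, M. Laine, K. Rummukainen and M. Shaposhnikov, Nucl. Phys. B458 (1996) 90.

[4] F. Bernardo, M. Chala, L. Gil and P. Schicho, arXiv:2602.06962; F. Bernardo, R. G. Reinle and P. Schicho, arXiv:2605.15176.

[5] U. Kerres, G. Mack and G. Palma, hep-lat/9505008.

[6] K. Gawędzki and A. Kupiainen, Commun. Math. Phys. 99 (1985) 197.

[7] A. C. D. van Enter, R. Fernández and A. D. Sokal, J. Stat. Phys. 72 (1993) 879; A. C. D. van Enter and R. Fernández, cond-mat/9809036.

[8] K. Haller and T. Kennedy, J. Stat. Phys. 85 (1996) 607.

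[9] J. Ding, J. Song and R. Sun, arXiv:2107.09243.

[10] R. Bauerschmidt and B. Dagallier, arXiv:2202.02295.

[11] K. G. Wilson and J. Kogut, Phys. Rep. 12 (1974) 75; J. Polchinski, Nucl. Phys. B231 (1984) 269.

[12] R. Fernández, J. Fröhlich and A. D. Sokal, *Random Walks, Critical Phenomena, and Triviality in Quantum Field Theory* (Springer, 1992).

[13] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. 50 (1976) 79.

[14] D. Brydges, J. Fröhlich and A. D. Sokal, Commun. Math. Phys. 91 (1983) 117.

[15] O. Abdelghani, R. Bauerschmidt, T. Bodineau and B. Dagallier, arXiv:2609.08980; F.-H. Ho, arXiv:2609.10528.

[16] B. Helffer and J. Sjöstrand, J. Stat. Phys. 74 (1994) 349.

[17] J. M. Combes and L. Thomas, Commun. Math. Phys. 34 (1973) 251.

[18] M. Laine, Nucl. Phys. B451 (1995) 484.

[19] D. Brydges, J. Fröhlich and T. Spencer, Commun. Math. Phys. 83 (1982) 123.

[20] H. Duminil-Copin, A. Markar, R. Panis and G. Slade, arXiv:2605.21438.
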